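\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\He}{\mathrm{He}}

\begin{document}
\title{The Gaussian Approximation to Statistical Classification: Alphabet-Free Bounds and Sharp Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
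\maketitle

\begin{abstract}
We determine when classification from training sequences has the same fundamental limits as a Gaussian location problem. On any alphabet, and for any family with bounded likelihood ratios, every classifier in either model is matched by one in the other, up to explicit factors in the sample sizes and error probabilities. Both factors tend to one as the likelihood ratios tend to one and the sample sizes grow, however large the alphabet and however small the errors. For the standard Gaussian model, in which the square root of the density is observed in white noise, we find the exact range of validity when a factor $1+o(1)$ in sample size is allowed. It is $k\log k=o(n)$ for $k$ symbols of probability at least $1/(2k)$, and $s>d/4$ for $s$-smooth densities on $[0,1]^d$ that are bounded below. The classical equivalence theorems stop at $k\approx\sqrt n$ and, for $d=1$, at $s=1/2$. The results hold for all decision problems with finitely many actions. As an application, we find the optimal error tradeoff on large alphabets and show that Gutman's test does not attain it.
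\end{abstract}

\section{Introduction}

When both hypotheses of a binary test are known, the best tradeoff between the error probabilities is governed by the log-likelihood ratio. This is a sum of independent terms, so the central limit theorem gives a Gaussian formula for the tradeoff~\cite{strassen}. In statistical classification the two distributions are seen only through training sequences~\cite{ziv,gutman}. Zhou, Tan and Motani~\cite{ztm} showed that a Gaussian formula survives on a fixed finite alphabet, where Gutman's statistic is nearly optimal and can be linearized.

In applications the alphabet is often large or continuous. The best classifier then depends on what is assumed about the distributions and is usually unknown, so there is no statistic to which a limit theorem could be applied. We ask instead whether the \emph{whole problem} can be replaced by a Gaussian one, whatever the assumptions are.

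\subsection{Main Contributions}

First, we compare $n$ samples from a density $p$ with an observation of $p$ in Gaussian white noise (Theorem~\ref{thm:linear}). The only assumption is $e^{-\kappa}\le p\le e^{\kappa}$. After a change of sample size by a factor $e^{\gamma}$, any rule with $M$ possible actions in either model is matched in the other, at every parameter, up to a factor of about $M^{8\kappa/\gamma}$ in risk. The alphabet does not enter the bound. Since the bound is multiplicative, it also covers exponentially small error probabilities.

Second, we treat the Gaussian model with drift $2\sqrt p$, which needs no reference distribution. It is valid on $k$ symbols, none of them rare, if and only if $k\log k=o(n)$ (Theorem~\ref{thm:finite}). It is valid for $s$-smooth densities in dimension $d$ if and only if $s>d/4$ (Theorem~\ref{thm:smooth}). Beyond these thresholds we exhibit classification problems on which it gives the wrong answer.

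Finally, we use the equivalence to compute the optimal tradeoff between the two error probabilities on growing alphabets (Corollary~\ref{cor:gutman}). Unlike in~\cite{ztm}, a classifier that ignores the second training sequence is strictly suboptimal.

\subsection{Related Works}

Second-order results on fixed alphabets are in~\cite{ztm,hrk}. Large alphabets were studied in~\cite{kelly,huang}. Gerber and Polyanskiy~\cite{gp}, who call the problem likelihood-free hypothesis testing, found the minimax sample sizes for several classes; see also~\cite{ghp,kps}. They analyze discrete, smooth and Gaussian classes one at a time and obtain answers of the same form. Jia and Polyanskiy~\cite{jp} go further in the Gaussian model, which they motivate by Le Cam equivalence.

Nussbaum~\cite{nussbaum} proved that equivalence for densities on $[0,1]$ with smoothness $s>1/2$. Brown and Zhang~\cite{bz} showed that it fails at $s=1/2$; refinements are in~\cite{bclz,rsh}. Carter~\cite{carter} proved it for $k\log k=o(\sqrt n)$ symbols. We pass these barriers by allowing a factor $1+o(1)$ in sample size and, in Theorems~\ref{thm:linear} and~\ref{thm:smooth}, by limiting the number of actions as in Torgersen's theory~\cite{torgersen}. Neither relaxation affects the leading constant in the sample complexity of a testing problem.

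Several ingredients have precedents. Replacing one channel by another gradually is Lindeberg's method, used in~\cite{km,dam} to approximate mutual informations additively. Bounds with no additive error follow from the tensorization of the less noisy order~\cite{pw,mp}, which compares $\chi^2$ and related divergences; see also~\cite{kunisky} for simple null hypotheses. Our proof of Theorem~\ref{thm:linear} combines these ideas with a smoothing of the Bayes risk. Signed kernels were used for reductions between other models in~\cite{lbp}. The exponent $d/4$ and the use of $U$-statistics are familiar from the estimation of integral functionals~\cite{br,bm,robins}. Our counterexamples adapt ideas from sparse Poisson detection~\cite{aw} and from Efromovich and Samarov~\cite{es}, who used a functional to separate regression from white noise.

\subsection{Organization of the Rest of the Paper}

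Section~\ref{sec:form} defines the models. Section~\ref{sec:linear} treats arbitrary alphabets, and Section~\ref{sec:root} gives the two thresholds and the application. Section~\ref{sec:proofs} contains the proofs, apart from three lemmas proved in the appendix.

\section{Problem Formulation and Existing Results}\label{sec:form}

\subsection{Notation}

The alphabet $\calX$ is a standard Borel space, $[m]=\{1,\dots,m\}$, and logarithms are natural. We write $\Phi$ for the standard normal distribution function, $\rmQ=1-\Phi$, and $\varphi_v$ for the density of $\mathcal N(0,v)$. An unmarked norm is a Hilbert norm. We set
\[
\omega(\gamma):=e^{-\gamma/2}-1+\gamma/2,
\]
so that $\omega(\gamma)\ge\gamma^2/10$ for $0<\gamma\le1$.

For $f$ in a Hilbert space, $\sfG_t(f)$ is the experiment of observing $\langle f,h\rangle+t^{-1/2}W(h)$ for all $h$, where $W$ is standard white noise. We use three standard facts.
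\begin{itemize}
\item[(G1)] Adding a known vector to $f$, or applying a known linear isometry, gives an equivalent experiment. Also, $\sfG_{t+t'}(f)$ is equivalent to independent observations from $\sfG_t(f)$ and $\sfG_{t'}(f)$.
\item[(G2)] If $A$ is a known bounded operator and $t'\|A\|^2\le t$, then $\sfG_{t'}(Af)$ can be simulated from $\sfG_t(f)$ by adding noise.
\item[(G3)] Changing $f$ to $f'$ changes the law by at most $\sqrt t\,\|f-f'\|$ in total variation.
\end{itemize}

\subsection{Problem Formulation}

A classifier observes independent sequences $X_1^N\sim P_1^N$, $X_2^N\sim P_2^N$ and $Y^n$, where $Y^n\sim P_j^n$ under hypothesis $\rmH_j$. It may randomize. Let $\beta_j(\phi|P_1,P_2)$ be the error probability of classifier $\phi$ under $\rmH_j$. For classes $\calC_1,\calC_2$ of pairs, the fundamental limit is
\begin{equation}\label{eq:tradeoff}
\beta^*_{\sfP}(N,n,\varepsilon):=\inf\Big\{\sup_{\calC_1}\beta_1(\phi|\cdot):\ \sup_{\calC_2}\beta_2(\phi|\cdot)\le\varepsilon\Big\}.
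\end{equation}
The \emph{minimax error} of a single class $\calC$ is $\inf_\phi\sup_{\calC}\max_j\beta_j(\phi|\cdot)$.

Let $\calP$ be a family of distributions $P$ with densities $p$ relative to a probability measure $\mu$. We consider three experiments indexed by $\calP$:
\begin{itemize}
\item the \emph{sampling model} $\sfP_n$, consisting of $n$ independent samples from $P$;
\item the \emph{linear model} $\sfL_t:=\sfG_t(p)$, in $L^2(\mu)$;
\item the \emph{root model} $\sfR_t:=\sfG_t(2\sqrt p)$, in $L^2(\mu)$.
\end{itemize}
By (G1), the root model does not depend on $\mu$. Replacing each of the three sequences by a Gaussian observation defines $\beta^*_{\sfL}$ and $\beta^*_{\sfR}$.

\subsection{Existing Results and Definitions}

If $\calX$ is finite and fixed, $\calC_1$ contains all pairs and $\calC_2$ is one pair, the main theorem of~\cite{ztm} reads
\begin{equation}\label{eq:ztm}
-\log\beta^*_{\sfP}(\alpha n,n,\varepsilon)=n\,\mathrm{GJS}+\sqrt{n\mathrm V}\,\Phi^{-1}(\varepsilon)+O(\log n).
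\end{equation}
Here $\mathrm{GJS}$ is a weighted Jensen--Shannon divergence and $\mathrm V$ is the corresponding variance. Gutman's test attains~\eqref{eq:ztm} without looking at $X_2^N$.

To handle all classes at once, we compare experiments. A \emph{decision problem with $M$ actions} consists of a set $\Theta$, a map $\theta\mapsto P_\theta\in\calP$, a loss $\ell:\Theta\times[M]\to[0,1]$, and side information. The side information is a further observation, independent of the experiment given $\theta$, whose laws form a dominated family. Write $\beta(\theta,\phi)$ for the expected loss of a rule $\phi$.

Let $\rho_M(\sfE,\sfF)$ be the least $c\ge1$ such that, in every such problem, each rule $\phi$ based on $\sfF$ is matched by a rule $\phi'$ based on $\sfE$ in the sense that
\begin{equation}\label{eq:match}
\beta(\theta,\phi')\le c\,\beta(\theta,\phi)\qquad\text{for all }\theta\in\Theta .
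\end{equation}
Define $\delta_M(\sfE,\sfF)$ likewise as the least $\delta\ge0$ with $\beta(\theta,\phi')\le\beta(\theta,\phi)+\delta$. Let $\delta_\infty(\sfE,\sfF)$ be Le Cam's deficiency: the smallest worst-case total variation error with which a Markov kernel simulates $\sfF$ from $\sfE$. Clearly $\delta_M\le\min\{\rho_M-1,\delta_\infty\}$, and $\delta_M$ obeys the triangle inequality.

Binary classification is the case $\theta=(P_1,P_2,j)$ and $M=2$. One replaces the three sequences in turn, each time treating the other two as side information. Goodness-of-fit testing, two-sample testing and classification with several hypotheses fit in the same way. With a rejection option, include two copies of each parameter, one charged for errors and one for rejections.

\section{Arbitrary Alphabets}\label{sec:linear}

\subsection{Main Result}

\begin{theorem}\label{thm:linear}
Let $\kappa>0$, and suppose that $e^{-\kappa}\le p\le e^{\kappa}$ for all $P\in\calP$. For all $n,M\ge1$ and $\gamma\ge12\kappa$,
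\begin{equation}\label{eq:linear}
\max\big\{\rho_M(\sfP_n,\sfL_{e^{-\gamma}n}),\ \rho_M(\sfL_{e^{\gamma}n},\sfP_n)\big\}\le\frac{M^{8\kappa/\gamma}}{1-e^{-n\omega(\gamma)}}.
\end{equation}
\end{theorem}

Section~\ref{pf:linear} gives the proof. Three applications with $M=2$ yield the following.

\begin{corollary}\label{cor:linear}
Under the same assumptions, put $c=2^{24\kappa/\gamma}\big(1-e^{-\min\{N,n\}\omega(\gamma)}\big)^{-3}$. For all $\calC_1,\calC_2\subset\calP^2$ and $\varepsilon>0$,
\[
c^{-1}\beta^*_{\sfL}(e^{\gamma}N,e^{\gamma}n,c\varepsilon)\le\beta^*_{\sfP}(N,n,\varepsilon)\le c\,\beta^*_{\sfL}(e^{-\gamma}N,e^{-\gamma}n,\varepsilon/c).
\]
\end{corollary}

\subsection{Consequences}

First, fix $\kappa$ and take $\gamma=48\kappa+8$, so that $c\le2$. The linear model depends on $\calP$ only through the $L^2(\mu)$ distances between its members. Hence these distances determine the sample sizes needed for every classification problem, up to factors depending only on $\kappa$ and a factor $2$ in the error probabilities. Upper and lower bounds proved in the Gaussian model, such as those of~\cite{jp}, hold for every bounded family of densities with the same geometry.

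Second, let $\kappa\to0$ and $\min\{N,n\}\to\infty$ at any rates, and take $\gamma=\sqrt\kappa+\min\{N,n\}^{-1/4}$. Then $e^\gamma\to1$ and $c\to1$, so sharp constants transfer as well. This holds even if almost no symbol is observed twice, when the counts are far from normal.

Finally, Theorem~\ref{thm:linear} does not imply~\eqref{eq:ztm}. For a fixed pair it determines the error exponent only up to a constant factor.

\section{Sharp Thresholds for the Root Model}\label{sec:root}

\subsection{Definitions and Motivation}

We now seek sharp constants for families that do not shrink towards a known distribution. For $M\le\infty$, let
\[
\Delta_M(n,\gamma):=\max\big\{\delta_M(\sfP_n,\sfR_{e^{-\gamma}n}),\ \delta_M(\sfR_{e^{\gamma}n},\sfP_n)\big\}.
\]
The root model is \emph{valid} if $\Delta_2(n,\gamma)\to0$ as $n\to\infty$ for every $\gamma>0$.

Let $\calP_k$ be the set of distributions on $[k]$ with all probabilities at least $1/(2k)$, where $k\ge2$ may depend on $n$. For $s>0$ and $b>1$, let $\calS(s,d,b)$ be the set of Lebesgue densities on $[0,1]^d$ with $p\ge1/b$ and $\|p\|_{C^s}\le b$. With $l=\lceil s\rceil-1$, this norm is the largest among the suprema of the derivatives of order at most $l$ and the $(s-l)$-H\"older seminorms of those of order $l$.

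\subsection{Main Results}

\begin{theorem}\label{thm:finite}
The root model is valid for $\calP_k$ if and only if $k\log k=o(n)$. More precisely:
\begin{enumerate}
\item For any family on $[k]$ with $nP(x)\ge\lambda$ for all $P$ and $x$, and any $\gamma\in(0,1]$,
\begin{equation}\label{eq:finite}
\Delta_\infty(n,\gamma)\le200\,k\,\gamma^{-3}e^{-\gamma^3\lambda/200}.
\end{equation}
\item If $n\le Ck\log k$ along a subsequence, then there are $\gamma>0$ and classes in $\calP_k^2$ whose minimax error along that subsequence tends to $0$ in the sampling model with $N=n$, and to $1/2$ in the root model with all sizes $e^\gamma n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:smooth}
The root model is valid for $\calS(s,d,b)$ if and only if $s>d/4$. More precisely:
\begin{enumerate}
\item If $s>d/4$, there is $\epsilon>0$ such that $\Delta_M(n,n^{-\epsilon})\le n^{-\epsilon}$ for all large $n$ and all $M\le\exp(n^{\epsilon})$.
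\item If $s\le d/4$, then for every $\gamma>0$ there are classes in $\calS(s,d,b)^2$ with the following property for all large $n$. Their minimax error in the root model with all sizes $e^\gamma n$ exceeds that in the sampling model with $N=n$ by a positive constant. If $s<d/4$, any constant below $1/2$ is possible.
\end{enumerate}
\end{theorem}

The proofs are in Sections~\ref{pf:finite} and~\ref{pf:smooth}.

Theorem~\ref{thm:finite} simulates the data themselves, so it covers all bounded losses. The simulation is exponentially accurate in each cell. By contrast, the usual square-root transformation has error of order $\lambda^{-1/2}$ per cell, which is why it stops at $k\approx\sqrt n$.

Theorem~\ref{thm:smooth} shows that for $d=1$ and $1/4<s\le1/2$, where Le Cam equivalence fails~\cite{bz}, no testing problem separates the two models once the factor $1+o(1)$ is allowed. The same holds for estimating any bounded real functional to polynomial accuracy, since the estimate may be rounded to one of $n^{O(1)}$ values.

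\subsection{Analysis of Gutman's Test on Large Alphabets}

\begin{corollary}\label{cor:gutman}
Let $k\to\infty$, $k\log k=o(n)$ and $N=\lceil\alpha n\rceil$, with $\alpha>0$ and $\varepsilon\in(0,1)$ fixed. Let $\calC_1=\calP_k^2$, and let $\calC_2$ consist of the pairs in $\calP_k^2$ with $\sum_x(\sqrt{P_1(x)}-\sqrt{P_2(x)})^2\ge h_n^2$, where
\[
\frac{\alpha}{1+\alpha}\cdot\frac{4nh_n^2}{\sqrt{2k}}\to z\in(0,\infty).
\]
Then
\begin{equation}\label{eq:gutman}
\beta^*_{\sfP}(N,n,\varepsilon)\to\rmQ\big(\Gamma_\alpha z+\Phi^{-1}(\varepsilon)\big),\qquad\Gamma_\alpha:=\sqrt{1+\frac{2\alpha^2}{1+2\alpha}}.
\end{equation}
If the infimum in~\eqref{eq:tradeoff} is restricted to classifiers that ignore $X_2^N$, the limit is $\rmQ(z+\Phi^{-1}(\varepsilon))$.
\end{corollary}

The proof is in Section~\ref{pf:gutman}. Thus Gutman's test, with any threshold, asymptotically needs at least $\Gamma_\alpha$ times the optimal number of samples. This factor is about $1.61$ at $\alpha=2$ and grows like $\sqrt\alpha$.

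\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:linear}}\label{pf:linear}

We smooth the Bayes risk and show that one more sample and one more unit of Gaussian time reduce it by nearly the same amount, whatever has been observed so far.

\subsubsection{Preliminaries}

The first lemma below is standard. The second is a variant of an inequality of Cartwright and Field~\cite{cf}. Both are proved in the appendix.

\begin{lemma}\label{lem:bayes}
Fix a decision problem. If the Bayes risk in $\sfE$ is at most $c$ times that in $\sfF$ for every finitely supported prior, then every rule for $\sfF$ is matched as in~\eqref{eq:match}.
\end{lemma}

\begin{lemma}\label{lem:means}
If $u$ is a random variable with values in $[e^{-\kappa},e^\kappa]$ and $L>0$, then
\[
e^{-(2L+3)\kappa}\,\tfrac{L+1}2\Var[u]\le\E[u]-\big(\E[u^{-L}]\big)^{-1/L}\le e^{(2L+3)\kappa}\,\tfrac{L+1}2\Var[u].
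\]
\end{lemma}

Fix a decision problem and a finitely supported prior $\pi$. We may assume $\ell>0$, by adding a constant to $\ell$ and letting it tend to zero at the end; the bound $\ell\le1$ is not used here. Put $L=\gamma/(8\kappa)$, so that $(2L+3)\kappa\le\gamma/2$.

We work under a reference law with three independent parts. The side information has its $\pi$-averaged law, $X_1,X_2,\dots$ are i.i.d.\ from $\mu$, and $(W_t)$ is a cylindrical Brownian motion on $L^2(\mu)$. If we observe the side information, $\sfP_m$ and $\sfL_t$, the likelihood of $\theta$ is
\[
\Lambda_\theta=S_\theta\prod_{i\le m}p_\theta(X_i)\,\exp\big(W_t(p_\theta)-t\|p_\theta\|^2/2\big),
\]
where $S_\theta$ is the likelihood of the side information. Put $r_a=\sum_\theta\pi(\theta)\ell(\theta,a)\Lambda_\theta>0$. The Bayes risk is $\mathrm B_m(t)=\E[\min_ar_a]$. Define
\[
\psi(r):=\Big(\sum_{a\in[M]}r_a^{-L}\Big)^{-1/L},\qquad\Psi_m(t):=\E[\psi(r)].
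\]
Then
\begin{equation}\label{eq:soft}
M^{-1/L}\,\mathrm B_m(t)\le\Psi_m(t)\le\mathrm B_m(t).
\end{equation}

\subsubsection{Interpolation}

Let
\[
w_a=\frac{r_a^{-L}}{\sum_{a'}r_{a'}^{-L}},\qquad u_a(x)=\frac1{r_a}\sum_\theta\pi(\theta)\ell(\theta,a)\Lambda_\theta\,p_\theta(x).
\]
Each $u_a$ is a mixture of the $p_\theta$. It is therefore a density with values in $[e^{-\kappa},e^\kappa]$. Write $\E_w$ and $\Var_w$ for the mean and variance over $a\sim w$.

A new sample $x$ multiplies $r_a$ by $u_a(x)$, and so multiplies $\psi(r)$ by $(\E_w[u(x)^{-L}])^{-1/L}$. This number lies between $e^{-\kappa}$ and $\E_w[u(x)]$, and $\int\E_w[u]\,\rmd\mu=1$. Hence
\begin{gather}
e^{-\kappa}\Psi_m(t)\le\Psi_{m+1}(t)\le\Psi_m(t),\label{eq:mono}\\
\Psi_m(t)-\Psi_{m+1}(t)=\E\Big[\psi(r)\int\Big(\E_w[u]-\big(\E_w[u^{-L}]\big)^{-1/L}\Big)\rmd\mu\Big].\label{eq:sample}
\end{gather}

As functions of $t$, the $r_a$ are continuous martingales with $\rmd\langle r_a,r_{a'}\rangle=r_ar_{a'}\int u_au_{a'}\,\rmd\mu\,\rmd t$. Differentiation gives $r_a\partial_a\psi=\psi w_a$ and
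\[
r_ar_{a'}\,\partial_a\partial_{a'}\psi=-(L+1)\,\psi\cdot\big(w_a\mathbf 1\{a=a'\}-w_aw_{a'}\big).
\]
It\^o's formula now yields
\begin{equation}\label{eq:time}
-\Psi_m'(t)=\E\Big[\psi(r)\int\tfrac{L+1}2\Var_w[u]\,\rmd\mu\Big].
\end{equation}
To justify this, note that all integrands are bounded by a constant times $\psi(r)\le r_1$. The supremum of $r_1$ over a bounded time interval is square integrable, because $S_\theta\le1/\pi(\theta)$. So the stochastic integral has mean zero and $\Psi_m'$ is continuous. Also $\Psi_m$ and $\Psi_m'$ are bounded uniformly in $m$ and $t$, since $\E[r_1]$ is constant.

Let $F(\nu,t)=\E[\Psi_K(t)]$ with $K\sim\Poi(\nu)$. Then $F$ is continuously differentiable and $-\partial_\nu F=\E[\Psi_K(t)-\Psi_{K+1}(t)]$. Applying Lemma~\ref{lem:means} at each $x$ in~\eqref{eq:sample} and~\eqref{eq:time} gives
\[
e^{-\gamma/2}(-\partial_tF)\le-\partial_\nu F\le e^{\gamma/2}(-\partial_tF).
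\]
Thus $F$ is nonincreasing along the segment from $(0,e^{-\gamma/2}\nu)$ to $(\nu,0)$, and along the segment from $(\nu,0)$ to $(0,e^{\gamma/2}\nu)$. That is,
\begin{equation}\label{eq:sandwich}
\Psi_0(e^{\gamma/2}\nu)\le F(\nu,0)\le\Psi_0(e^{-\gamma/2}\nu).
\end{equation}

\subsubsection{Achievability Proof}

For $K\sim\Poi(e^{-\gamma/2}n)$,
\begin{equation}\label{eq:poi1}
\Pr\{K>n\}\le\E\big[e^{\gamma(K-n)/2}\big]=e^{-n\omega(\gamma)}.
\end{equation}
By~\eqref{eq:mono} and~\eqref{eq:sandwich},
\[
(1-e^{-n\omega(\gamma)})\Psi_n(0)\le F(e^{-\gamma/2}n,0)\le\Psi_0(e^{-\gamma}n).
\]
Together with~\eqref{eq:soft} and Lemma~\ref{lem:bayes}, this bounds $\rho_M(\sfP_n,\sfL_{e^{-\gamma}n})$ as claimed.

\subsubsection{Converse Proof}

For $K\sim\Poi(e^{\gamma/2}n)$,
\begin{equation}\label{eq:poi2}
\E\big[e^{\gamma(n-K)/2}\big]=e^{-n(e^{\gamma/2}-1-\gamma/2)}\le e^{-n\omega(\gamma)}.
\end{equation}
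By~\eqref{eq:mono}, $\Psi_K(0)\le e^{\kappa(n-K)_+}\Psi_n(0)\le(1+e^{\gamma(n-K)/2})\Psi_n(0)$. Therefore
\[
\Psi_0(e^\gamma n)\le F(e^{\gamma/2}n,0)\le(1+e^{-n\omega(\gamma)})\Psi_n(0).
\]
Since $1+x\le1/(1-x)$ on $[0,1)$, the bound on $\rho_M(\sfL_{e^\gamma n},\sfP_n)$ follows in the same way. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:finite}}\label{pf:finite}

Part 1 with $\lambda=n/(2k)$ gives validity when $k\log k=o(n)$. Part 2 excludes validity otherwise, because three replacements change a minimax error by at most $3\Delta_2$.

\subsubsection{Achievability Proof}

The next lemma is proved in the appendix with an explicit kernel built from Hermite polynomials.

\begin{lemma}\label{lem:cell}
Let $0<g\le1/2$. There are two Markov kernels, not depending on $\lambda$, with the following property for all $\lambda\ge0$. The first maps $\Poi(\lambda)$ to $\mathcal N(2\sqrt\lambda,1+g)$, and the second maps $\mathcal N(2\sqrt\lambda,1-g)$ to $\Poi(\lambda)$, each with total variation error at most $6g^{-3}e^{-g^3\lambda/4}$.
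\end{lemma}

Take $g=\gamma/3$, so that $1+g\le e^{\gamma/2}$ and $1-g\ge e^{-\gamma/2}$.

From $n$ samples we can draw $\Poi(\nu)$ samples, where $\nu=e^{-\gamma/2}n$, except with the probability in~\eqref{eq:poi1}. The symbol counts are then independent $\Poi(\nu P(x))$ variables. Applying the first kernel to each count simulates $\sfR_{\nu/(1+g)}$, and hence $\sfR_{e^{-\gamma}n}$.

In the other direction, put $\nu=e^{\gamma/2}n$. From $\sfR_{e^\gamma n}$ we obtain independent $\mathcal N(2\sqrt{\nu P(x)},1-g)$ variables by scaling and adding noise. The second kernel turns them into Poisson counts. List the symbols with these multiplicities in random order and keep the first $n$. By~\eqref{eq:poi2}, the list is too short with probability at most $e^{-n\omega(\gamma)}$.

In both directions $\nu P(x)\ge e^{-1/2}\lambda$. The total error is thus at most $162k\gamma^{-3}e^{-\gamma^3\lambda/200}+e^{-n\gamma^2/10}$. As $n\ge\lambda$, this proves~\eqref{eq:finite}.

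\subsubsection{Converse Proof}

Let $m=\min\{k,n\}$ and $\lambda=n/k$. Along the subsequence, $m\to\infty$ and eventually $\lambda\le C\log m$. For $\gamma\in(0,1]$ to be chosen, define $\lambda_1$ by
\[
\sqrt{\lambda_1}-\sqrt\lambda=e^{-\gamma}\sqrt{(\log m)/2}.
\]
Then $\lambda_1$ is of order $\log m$. Let $U$ be uniform on $[k]$. For $j\in[m]$, let $U_j=(1-\tau)U+\tau\delta_j$, where $\delta_j$ is a point mass and $\tau=O((\log n)/n)$ is chosen so that $nU_j(j)=\lambda_1$. The class consists of all pairs $(U_j,U)$ and $(U,U_j)$.

In the sampling model, flag a sequence if some symbol of $[m]$ occurs at least $x=\lambda_1-\lambda_1^{2/3}$ times. By Chebyshev's inequality, a sequence from $U_j$ is flagged with probability tending to one. By Chernoff's bound, a sequence from $U$ is flagged with probability at most $me^{-H}$, where, with $y=\sqrt{x/\lambda}$,
\[
H=x\log\frac x\lambda-x+\lambda=2(\sqrt x-\sqrt\lambda)^2\Big(1+2\int_0^1(1-t)\log\big(1+t(y-1)\big)\,\rmd t\Big).
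\]
The last equality is Taylor's formula in $y$. We have $2(\sqrt x-\sqrt\lambda)^2\sim e^{-2\gamma}\log m$, and eventually $y-1\ge1/(4\sqrt C)$. So the last factor is at least $1+\eta$, for some $\eta>0$ that depends only on $C$. Choose $\gamma$ with $e^{2\gamma}<1+\eta$. Then $me^{-H}\to0$, and comparing the three flags classifies with vanishing error.

In $\sfR_{e^\gamma n}$, standardize the observation. Passing from $U$ to $U_j$ shifts coordinate $j$ by $a=\sqrt{2e^{-\gamma}\log m}$. It shifts the other coordinates by a vector of norm $O(\sqrt n\,\tau)=o(1)$, which we may ignore by (G3). For uniformly random $j$, the likelihood ratio against $U$ is $\Lambda=m^{-1}\sum_je^{aZ_j-a^2/2}$ with independent standard normal $Z_j$.

The von Bahr--Esseen inequality~\cite{vbe} states that $\E|\sum_j\xi_j|^r\le2\sum_j\E|\xi_j|^r$ for independent centered $\xi_j$ and $1\le r\le2$. With $r=e^{\gamma/2}$ it gives
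\[
\E|\Lambda-1|^r\le4m^{(r-1)(re^{-\gamma}-1)}\to0.
\]
Now compare $(U_j,U)$ under $\rmH_2$ with $(U,U_j)$ under $\rmH_1$. In both cases the law of the three observations is within $o(1)$ of their law when all three sources are $U$. So the minimax error tends to $1/2$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:smooth}}\label{pf:smooth}

As before, the first statement follows from Parts 1 and 2.

\subsubsection{Preliminaries}

The main step is that a small nonlinear change of the drift does not matter.

\begin{lemma}\label{lem:nonlinear}
Fix $s>d/4$, $\zeta>0$, $C$ and $r$. Let $f$ range over functions on $[0,1]^d$ with $\|f\|_{C^s}\le C$ and $\|f\|_\infty\le Cn^{-\zeta}$. Put $\tilde f=f+\sum_{j=2}^rc_jf^j$, where the $c_j$ are known functions with $|c_j|\le C$. If $\epsilon_0=\epsilon_0(s,d,\zeta)>0$ is small enough and $\eta=n^{-\epsilon_0}$, then
\[
\delta_M\big(\sfG_t(f),\sfG_{(1-O(\eta))t}(\tilde f)\big)=O(\eta)
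\]
for all $t\in[n/2,2n]$ and $M\le e^{1/\eta}$. The implied constants depend only on the fixed quantities.
\end{lemma}

\begin{proof}
Choose $\epsilon_0<\min\{\zeta,1\}/4$ so small that
\begin{equation}\label{eq:bias}
\sqrt n\,(n\eta^4)^{-2s/d}=O(\eta).
\end{equation}
This is possible because $2s/d>1/2$. Let $m=\lceil1/\eta\rceil$, and split $[0,1]^d$ into $k\asymp n\eta^4$ congruent cubes. We will twice use Theorem~\ref{thm:linear} with $\gamma=\eta$, $\kappa=O(\eta^3)$ and sample size of order at least $n\eta$. The right side of~\eqref{eq:linear} is then $1+O(\eta)$.

\emph{Step 1: from white noise to samples.} Consider the density $1+\sigma f(x)$ relative to the uniform law of $(x,\sigma)\in[0,1]^d\times\{\pm1\}$. By (G1), its linear model is equivalent to $\sfG(f)$. By Theorem~\ref{thm:linear}, we may pass from $\sfG_t(f)$ to $n_1=\lfloor e^{-\eta}t\rfloor$ samples from this density at cost $O(\eta)$.

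\emph{Step 2: from samples to blocks.} Each cube has probability $1/k$, whatever $f$ is. A \emph{block} consists of a uniformly random cube $I$ and $m$ independent samples conditioned to lie in $I$. To simulate $n_2=\lfloor(1-\eta)n_1/m\rfloor$ independent blocks, draw their cubes and fill them with unused samples. This is exact unless some cube runs out. The supply in a cube is $\mathrm{Bin}(n_1,1/k)$, the demand is $m\cdot\mathrm{Bin}(n_2,1/k)$, and $n_2/k\asymp\eta^{-3}$. A shortage requires a relative deviation of $\eta/2$ in one of them. By Chernoff's bound, its total probability is at most $2ke^{-\Omega(1/\eta)}=O(\eta)$.

\emph{Step 3: from blocks to white noise.} Let $\tilde\mu$ be the law of a block when $f=0$. A block has density
\[
q=\prod_{i\le m}\big(1+\sigma_if(x_i)\big)
\]
relative to $\tilde\mu$, and $|\log q|=O(mn^{-\zeta})=O(\eta^3)$. By Theorem~\ref{thm:linear}, we may pass to $\sfG_{e^{-\eta}n_2}(q)$ at cost $O(\eta)$. Products of values of $f$ are now linear in the drift.

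\emph{Step 4: approximating the powers.} On each cube $I$, let $\bar f$ be the orthogonal projection of $f$ onto the polynomials of degree less than $\lceil s\rceil$. Then $\bar f(x)=\E_{x'}[\Pi_I(x,x')f(x')]$, where $x'$ is uniform on $I$. By scaling, the kernel $\Pi_I$ is bounded by a constant depending only on $s$ and $d$. Taylor's theorem then gives $\|f-\bar f\|_\infty=O(k^{-s/d})$. Replace each power $f^j$ by its tangent at $\bar f$:
\[
\hat f:=f+\sum_{j=2}^rc_j\big(j\bar f^{\,j-1}f-(j-1)\bar f^{\,j}\big).
\]
We have $\|\hat f-\tilde f\|_\infty=O(k^{-2s/d})$. By (G3) and~\eqref{eq:bias}, it suffices to simulate $\sfG_{(1-O(\eta))t}(\hat f)$.

\emph{Step 5: a linear map.} For $h\in L^2([0,1]^d)$ and $x_1,\dots,x_j\in I$, put $H_1(x_1)=h(x_1)$ and, for $2\le j\le r$,
\[
H_j(x_1,\dots,x_j)=j\,c_j(x_1)h(x_1)\prod_{i=2}^j\Pi_I(x_1,x_i)-(j-1)\,\E_{x'}\Big[c_j(x')h(x')\prod_{i=1}^j\Pi_I(x',x_i)\Big].
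\]
Let $D_jh$ be the average of $\sigma_{i_1}\cdots\sigma_{i_j}H_j(x_{i_1},\dots,x_{i_j})$ over all ordered tuples of distinct indices in $[m]$, and let $D=\sum_{j=1}^rD_j$. This operator from $L^2([0,1]^d)$ to $L^2(\tilde\mu)$ does not depend on $f$. Averaging over the signs gives
\[
\langle q,Dh\rangle=\sum_{j=1}^r\E_{\tilde\mu}\Big[H_j(x_1,\dots,x_j)\prod_{i\le j}f(x_i)\Big]=\langle\hat f,h\rangle .
\]
Thus $\hat f=D^*q$. Terms with different index sets are orthogonal, again because of the signs. Moreover $\E_{\tilde\mu}[H_1^2]=\|h\|^2$ and $\E_{\tilde\mu}[H_j^2]=O(\|h\|^2)$. Hence
\[
\|Dh\|^2\le\sum_{j=1}^r\binom mj^{-1}\E_{\tilde\mu}[H_j^2]\le\frac{1+O(\eta)}m\|h\|^2.
\]
Since $me^{-\eta}n_2=(1-O(\eta))t$, fact (G2) completes the proof.
\end{proof}

\subsubsection{Achievability Proof}

We first localize by sample splitting, as in~\cite{nussbaum}. Put $\zeta=\min\{s,1\}/(20d)$. Set aside $\lceil\sqrt n\rceil$ samples, or Gaussian time $\sqrt n$. Use them to form a histogram of $p$, or of $2\sqrt p$, on about $n^{1/8}$ congruent cubes. Its bias is $O(n^{-\min\{s,1\}/(8d)})$, and each height has variance $O(n^{-3/8})$. By Chebyshev's inequality and a union bound, all heights are within $n^{-1/16}$ of their means with probability $1-O(n^{-1/8})$.

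In either model we thus estimate $p$ uniformly to within $o(n^{-\zeta})$. Let $p_0$ be the point nearest to this estimate in a finite $(n^{-\zeta}/2)$-net of $\calS(s,d,b)$ in the supremum norm. Then $\|p-p_0\|_\infty\le n^{-\zeta}$ with probability $1-O(n^{-1/8})$. We may use a different rule on the remaining data for each value of $p_0$. So it suffices to compare the models on
\[
\{p\in\calS(s,d,b):\|p-p_0\|_\infty\le n^{-\zeta}\},
\]
uniformly in $p_0\in\calS(s,d,b)$.

On this set, put $f=(p-p_0)/\sqrt{p_0}$ and $g=2(\sqrt p-\sqrt{p_0})$. Both have $C^s$ norm $O(1)$ and supremum $O(n^{-\zeta})$. By (G1), the root model is equivalent to $\sfG(g)$, and the linear model with reference density $p_0$ is equivalent to $\sfG(f)$. Furthermore,
\[
f=g+\frac{g^2}{4\sqrt{p_0}},\qquad g=2\sqrt{p_0}\Big(\sqrt{1+f/\sqrt{p_0}}-1\Big)=f+\sum_{j=2}^rc_jf^j+O(1/n),
\]
where $r=\lceil1/\zeta\rceil$ and the $c_j$ are known bounded functions. The remainder is negligible by (G3).

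Take $\eta=n^{-\epsilon_0}$ as in Lemma~\ref{lem:nonlinear}. That lemma lets us pass between $\sfG(f)$ and $\sfG(g)$ in both directions. Theorem~\ref{thm:linear}, with $\gamma=\eta$ and $\kappa=O(n^{-\zeta})$, lets us pass between the sampling model and $\sfG(f)$ in both directions. Each passage, and the localization, costs a factor $1+O(\eta)$ in size and adds $O(\eta)$ to the risk. Part 1 follows with $\epsilon=\epsilon_0/2$.

\subsubsection{Converse Proof}

Let $\chi$ be a smooth function with compact support in $(0,1)^d$, $\int\chi=0$ and $\int\chi^2=1$. Fix $T>0$. Split $[0,1]^d$ into $k$ congruent cubes, an even number along each side, with $k/n\to T$. Let $\chi_I$ be $\chi$ composed with the affine map of $I$ onto $[0,1]^d$. Let $J_1,J_2$ be the left and right halves of $[0,1]^d$. With $\tau=c_0k^{-1/4}$, consider the class of all pairs
\[
\sqrt{p_j}=(1+\tau^2/2)^{-1/2}\Big(1+\tau\sum_{I\subset J_j}\sigma_I\chi_I\Big),\qquad j\in[2],\quad\sigma_I\in\{\pm1\}.
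\]
These are densities, and $\|\sqrt{p_j}-1\|_{C^s}=O(c_0k^{s/d-1/4})$. For large $n$ they lie in $\calS(s,d,b)$ if $c_0$ is small in terms of $s,d,b$. When $s<d/4$, any fixed $c_0$ will do.

We have $P_j(J_j)=1/2+(1+o(1))\tau^2/4$. In the sampling model, choose the half that contains more test samples. By the central limit theorem, the error tends to
\begin{equation}\label{eq:easy}
\rmQ\big(c_0^2/(2\sqrt T)\big).
\end{equation}

In the root model, subtract the constant part of the drift and draw the signs uniformly. Each sign affects at most two of the three observations. It shifts them by a standardized vector of squared norm at most $a=8e^\gamma n\tau^2/k$, and different signs act in orthogonal directions. Under either hypothesis, the likelihood ratio against pure noise therefore has second moment at most $(\cosh a)^k\le e^{ka^2/2}$. Each hypothesis is then within $\frac12(e^{ka^2/2}-1)^{1/2}$ of pure noise in total variation. The minimax error is asymptotically at least
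\begin{equation}\label{eq:hard}
\tfrac12-\tfrac12\big(\exp(32e^{2\gamma}c_0^4/T^2)-1\big)^{1/2}.
\end{equation}

For fixed $c_0$ and large $T$, the quantity~\eqref{eq:easy} is $\frac12-\Theta(T^{-1/2})$, while~\eqref{eq:hard} is $\frac12-O(T^{-1})$. This gives a positive gap. If $s<d/4$, take $c_0^2=T^{3/4}$. As $T\to\infty$, the two quantities tend to $0$ and $1/2$. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:gutman}}\label{pf:gutman}

Scaling all sizes by $e^{\pm\gamma}$ scales $z$ by the same factor, and the claimed limits are continuous in $z$ and $\varepsilon$. By Theorem~\ref{thm:finite} we may therefore work in the root model with $N=\alpha n$. Put
\[
v=\frac1n+\frac1N,\qquad\varrho=\frac\alpha{1+\alpha},\qquad w=\frac\varrho{\sqrt{1-\varrho^2}}.
\]
Then $\Gamma_\alpha^2=1+2w^2=(1+\varrho^2)/(1-\varrho^2)$. Let $\vartheta_i=2\sqrt{P_i}\in\mathbb R^k$. Under $\rmH_j$ we observe Gaussian vectors $X_1,X_2,Y$ with means $\vartheta_1,\vartheta_2,\vartheta_j$ and coordinate variances $(1-\varrho)v$, $(1-\varrho)v$, $\varrho v$.

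\subsubsection{Achievability Proof}

The vectors
\[
A=\frac{Y-X_1}{\sqrt v},\qquad B=\frac{(Y-X_2)/\sqrt v-\varrho A}{\sqrt{1-\varrho^2}}
\]
are independent with identity covariance. Put
\[
U=\frac{\|A\|^2-k}{\sqrt{2k}},\qquad V=-\frac{\langle A,B\rangle}{\|B\|},\qquad S=\frac{U+\sqrt2\,wV}{\Gamma_\alpha}.
\]
Decide $\rmH_2$ when $S>\Gamma_\alpha z+\Phi^{-1}(\varepsilon')$, where $\varepsilon'<\varepsilon$.

Under $\rmH_1$, the vector $A$ is standard normal. So the law of $(U,V)$ does not depend on the pair, and it converges to $\mathcal N(0,I_2)$. The type-I error tends to $\rmQ(\Gamma_\alpha z+\Phi^{-1}(\varepsilon'))$.

Under $\rmH_2$, we have $A=\xi+Z$ and $B=-w\xi+Z'$. Here $\xi=(\vartheta_2-\vartheta_1)/\sqrt v$, and $Z,Z'$ are independent standard normal vectors. It suffices to consider sequences of pairs with $\|\xi\|^2/\sqrt{2k}\to z'\in[z,\infty]$. If $z'<\infty$, the inner products of $\xi$ with $Z$ and $Z'$ are $O_p(k^{1/4})$, and $\|B\|/\sqrt k\to1$. Hence $(U,V)$ converges to $\mathcal N((z',\sqrt2wz'),I_2)$, and $S$ to $\mathcal N(\Gamma_\alpha z',1)$. If $z'=\infty$, then $U\to\infty$ in probability. Given $B$, the variable $V$ is normal with unit variance and mean $-\langle\xi,B\rangle/\|B\|$, which is positive with probability tending to one. So $S\to\infty$.

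In all cases the type-II error is asymptotically at most $\varepsilon'$. Letting $\varepsilon'\uparrow\varepsilon$ gives the upper bound in~\eqref{eq:gutman}. Using $U$ alone gives the upper bound without $X_2$.

\subsubsection{Converse Proof}

Fix $z'>z$ and $R>0$. Let $e=k^{-1/2}(1,\dots,1)$, and let $G,G'$ be independent standard normal vectors in $e^\perp$. Put $t_1=\varrho^2$ and $t_2=1$. Under $\rmH_j$, use the prior
\[
\xi_j=\sqrt{Rv}\,G,\qquad\xi_{3-j}=\xi_j+\big(t_jvz'\sqrt{2/k}\big)^{1/2}G',\qquad\vartheta_i=\sqrt{4-\|\xi_i\|^2}\;e+\xi_i .
\]
We have $\|\xi_i\|_\infty=O_p(\sqrt{v\log k})=o_p(k^{-1/2})$. So with probability tending to one this defines a pair in $\calP_k^2$, which under $\rmH_2$ lies in $\calC_2$. Conditioning on this event changes the laws by $o(1)$.

Also $\|\xi_i\|^2=Rv(k-1)+O_p(v\sqrt k)$, and $v\sqrt k=o(\sqrt v)$. By (G3), the components of the observations along $e$ may be replaced by noise that does not depend on the hypothesis.

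After scaling by $v^{-1/2}$, the remaining components form $k-1$ independent centered Gaussian vectors in $\mathbb R^3$. Their covariance under $\rmH_j$ is $\Sigma+k^{-1/2}E_j$, where
\[
\Sigma=\mathrm{diag}(1-\varrho,1-\varrho,\varrho)+R\,\mathbf 1\mathbf 1^{\!\top},\quad E_1=\sqrt2z'\,\mathrm{diag}(0,\varrho^2,0),\quad E_2=\sqrt2z'\,\mathrm{diag}(1,0,0).
\]
This is a regular parametric family of fixed dimension. By local asymptotic normality~\cite[Chapter~7]{vdv}, the log-likelihood ratio converges under the two hypotheses to $\mathcal N(\pm D^2/2,D^2)$, where, with $\Omega=\Sigma^{-1}$,
\[
D^2=\tfrac12\mathrm{tr}\big[(\Omega(E_2-E_1))^2\big]=z'^2\big(\Omega_{11}^2-2\varrho^2\Omega_{12}^2+\varrho^4\Omega_{22}^2\big).
\]
The Neyman--Pearson lemma gives $\liminf\beta^*_{\sfR}\ge\rmQ(D+\Phi^{-1}(\varepsilon))$.

As $R\to\infty$, the Sherman--Morrison formula gives $\Omega_{11},\Omega_{22}\to1/(1-\varrho^2)$ and $\Omega_{12}\to-\varrho/(1-\varrho^2)$. Hence $D\to\Gamma_\alpha z'$. If $X_2$ is ignored, delete the second row and column of each matrix; then $D=z'\Omega_{11}\to z'$. Letting $z'\downarrow z$ proves both lower bounds. \hfill$\square$

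\appendix

\subsection{Proof of Lemma~\ref{lem:bayes}}

The experiment $\sfE$, together with the side information, is dominated by a probability measure. Its rules therefore form a convex, weak-$*$ compact subset of $(L^\infty)^M$, on which each $\beta(\theta,\cdot)$ is affine and continuous. Fix a rule $\phi$ for $\sfF$ and a finite set $\Theta_0\subset\Theta$. By the minimax theorem and the hypothesis,
\[
\min_{\phi'}\max_{\theta\in\Theta_0}\big[\beta(\theta,\phi')-c\beta(\theta,\phi)\big]=\max_\pi\min_{\phi'}\sum_{\theta\in\Theta_0}\pi(\theta)\big[\beta(\theta,\phi')-c\beta(\theta,\phi)\big]\le0.
\]
So any finitely many of the constraints~\eqref{eq:match} can be met. By compactness, all of them can. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:means}}

Put $A=\E[u]$ and $H=(\E[u^{-L}])^{-1/L}$. Both lie in $[e^{-\kappa},e^\kappa]$. Let $G(y)=y^{-L}-1+L(y-1)$. By Taylor's theorem, $G(y)=\frac12L(L+1)y_*^{-L-2}(y-1)^2$ for some $y_*$ between $1$ and $y$.

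Since $\E[(u/H)^{-L}]=1$,
\[
A-H=\frac HL\,\E[G(u/H)]\ge\frac{L+1}2H^{L+1}e^{-(L+2)\kappa}\,\E[(u-H)^2],
\]
which gives the lower bound. By convexity, $H/A=(1+\E[G(u/A)])^{-1/L}\ge1-\E[G(u/A)]/L$. Hence
\[
A-H\le\frac AL\,\E[G(u/A)]\le\frac{L+1}2A^{L+1}e^{(L+2)\kappa}\,\Var[u],
\]
which gives the upper bound. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:cell}}

Let $\He_m$ be the Hermite polynomials, defined by $\sum_m\He_m(u)t^m/m!=e^{ut-t^2/2}$. For standard normal $Z$, this generating function gives
\begin{equation}\label{eq:hermite}
\He_m(u)=\E[(u+\mathrm iZ)^m],\quad\E[\He_m(a+Z)]=a^m,\quad\E[\He_{2x}(aZ)]=\frac{(2x)!}{2^xx!}(a^2-1)^x.
\end{equation}
We also use two classical facts: the zeros of $\He_m$ lie in $[-2\sqrt m,2\sqrt m]$, and $|\He_m(u)|\le\sqrt{m!}\,e^{u^2/4}$ for real $u$~\cite{indritz}.

For $y\in\mathbb R$ and integers $x\ge0$, put
\[
q=\frac{1-g}{1+g},\qquad u=\frac{\sqrt2\,y}{\sqrt{1-g^2}},\qquad c_x=\binom{2x}x4^{-x},
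\]
and define the signed kernels
\[
K(y|x)=\varphi_{1+g}(y)\,\frac{(2q)^xx!}{(2x)!}\,\He_{2x}(u),\qquad K'(x|y)=\sqrt{4\pi}\,c_x\,K(y|x).
\]

\emph{The kernels are exact.} The even part of the generating function at $t=\sqrt{2q\lambda}$ gives
\[
\sum_x\frac{e^{-\lambda}\lambda^x}{x!}K(y|x)=\varphi_{1+g}(y)\,e^{-2\lambda/(1+g)}\cosh\frac{2y\sqrt\lambda}{1+g}=\frac{\varphi_{1+g}(y-2\sqrt\lambda)+\varphi_{1+g}(y+2\sqrt\lambda)}2 .
\]
Next, $\varphi_{1-g}(y-2\sqrt\lambda)\varphi_{1+g}(y)$ equals $e^{-\lambda}/\sqrt{4\pi}$ times a probability density in $y$, under which $u\sim\mathcal N(\sqrt{2\lambda/q},1)$. By the second identity in~\eqref{eq:hermite},
\[
\int\varphi_{1-g}(y-2\sqrt\lambda)\,K'(x|y)\,\rmd y=\frac{e^{-\lambda}\lambda^x}{x!}.
\]

\emph{The kernels have total mass one.} Under $\varphi_{1+g}$, the variable $u$ has variance $1+1/q$. So $\int K(y|x)\,\rmd y=1$ by the third identity in~\eqref{eq:hermite}. By the first identity,
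\[
\sum_xK'(x|y)=\sqrt{4\pi}\,\varphi_{1+g}(y)\,\E\big[e^{q(u+\mathrm iZ)^2/2}\big]=\sqrt{4\pi}\,\varphi_{1+g}(y)\,\frac{e^{qu^2/(2+2q)}}{\sqrt{1+q}}=1.
\]
The exchange of sum and expectation is allowed because $q<1$.

\emph{The negative parts are small.} The kernels can be negative only if $u^2<8x$. This forces $x\ge1$ and $y^2<4x$. Put $\tau=2g^3/3\le1/12$, so that $qe^{2g}\le e^{-\tau}$ and $1-e^{-\tau}\ge g^3/2$. Since $y^2/(2+2g)=(1-g)u^2/4$, the bound on $\He_{2x}$ shows that on this set
\[
|K(y|x)|\le(2\pi c_x)^{-1/2}q^xe^{gu^2/4}\le(2\pi c_x)^{-1/2}e^{-\tau x}.
\]
For $x\ge1$ we have $1/(2\sqrt x)\le c_x\le1/2$. So the negative mass of $K(\cdot|x)$ is at most $3xe^{-\tau x}$. Its mean under $\Poi(\lambda)$ is at most
\[
3\lambda e^{-g^3\lambda/2}\le5g^{-3}e^{-g^3\lambda/4}.
\]
The negative mass of $K'(\cdot|y)$ is at most $\sum_{x>y^2/4}e^{-\tau x}\le2g^{-3}e^{-\tau y^2/4}$. Its mean under $\mathcal N(2\sqrt\lambda,1-g)$ is at most
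\[
2g^{-3}e^{-\tau\lambda/(1+\tau/2)}\le2g^{-3}e^{-g^3\lambda/2}.
\]

Replace each kernel by its normalized positive part. This gives a Markov kernel and changes the output law, in total variation, by at most the mean negative mass. For $K'$ we are done. For $K$, take the absolute value of the output. The folded normal law differs from $\mathcal N(2\sqrt\lambda,1+g)$ by at most $\rmQ(2\sqrt{\lambda/(1+g)})\le e^{-\lambda}$, which completes the proof. \hfill$\square$

\end{document}
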